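\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}


\setcounter{tocdepth}{1}
\title[Closed algebras of continuously differentiable functions]
{Closed algebras of continuously differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all closed subalgebras of $C^1(M)$, for any smooth manifold $M$, and give a formula for the distance from a function to a subalgebra. This solves the first order case of a problem of Segal and Nachbin. We deduce that Nachbin's conjectural description of the closure by level sets is correct in the $C^1$ topology for real analytic generators, and for arbitrary data of class $C^{n-1,1}$, where $n=\dim M\geq 2$. This smoothness threshold is sharp.
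\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Closed algebras of continuous real functions on a compact space are described by the Stone--Weierstrass theorem: any such algebra containing the constants is cut out by equations of the form $f(x)=f(x')$. For differentiable functions more equations are needed. For example, the closure in $C^1(\bR)$ of the polynomials in $x^3$ is cut out by the equation $f'(0)=0$. The problem of describing all closed subalgebras of $C^m(M)$, where $M$ is a manifold, goes back to Segal and Nachbin, see \cite{N1,N2,AKOW,O}. The purpose of this paper is to solve it for $m=1$.

Two extreme cases are classical: closed ideals were described by Whitney \cite{W2}, and dense subalgebras by Nachbin \cite{N1}. In both cases the answer only involves jets at points. A \emph{level set} of an algebra $A$ is a maximal set on which all elements of $A$ are constant. \emph{Nachbin's conjecture} predicts that $f$ lies in the closure of $A$ as soon as the $m$-jet of $f$ can be uniformly approximated by $m$-jets of elements of $A$ on every compact subset of every level set. Tougeron \cite{T} proved this for $m=\infty$ and finitely many generators satisfying a \L{}ojasiewicz inequality, e.g. real analytic ones. Closely related are the composite function theorems of Glaeser \cite{G} and of Bierstone and Milman \cite{BM}, and their version for finite $m$, which involves a loss of derivatives \cite{BMP}. Functions of one variable were studied in \cite{KT}, and Allan, Kakiko, O'Farrell and Watson \cite{AKOW} proved the conjecture for finitely generated point separating subalgebras of $C^\infty(\bR)$. To the best of our knowledge, when $\dim M\geq 2$ no description of all closed subalgebras was known for any $m\geq1$.

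We begin by listing the equations that replace $f(x)=f(x')$. Take a continuous curve $x(t)$ in $M$ and a bounded measurable vector field $\xi(t)$ along it. The curve need not be rectifiable, and $\xi$ need not be its velocity. The functions that nevertheless satisfy
$$f(x(t))-f(x(0))=\int_0^t df(\xi(s))\,ds\qquad\text{for all }t$$
form a closed algebra. Allowing $x(t)$ to be a compact set, and $\xi(t)$ to be a measure on the tangent vectors over this set, we arrive at the notion of a \emph{generalized path} $\gamma$ and of its algebra $A_\gamma$. Our main theorem says that there are no other equations. Like the Stone--Weierstrass theorem, it has a quantitative form.

The proof is by duality. We map a compact subset of $M$ to $\bR^\bN$ by a dense sequence of elements of $A$, and push a functional annihilating $A$ forward to the (singular) image. There it becomes a solution of a continuity equation, and so it splits into curves by the superposition principle of Ambrosio and Trevisan \cite{AT}, a relative of Smirnov's decomposition theorem \cite{Sm}. The closest earlier argument we know is that of Frerick, Loosveldt and Wengenroth \cite{FLW}. They combined the Hahn--Banach theorem with Smirnov's theorem to show that restrictions of $C^1$ functions are dense in the intrinsic $C^1$ space of a compact subset of $\bR^n$.

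We then ask when the equations coming from moving paths follow from Nachbin's conditions on single level sets. This turns out to be a question of Morse--Sard type. We answer it by proving a chain rule along maps from an interval to $M$ that are not even assumed to be measurable.

For {\bf an arbitrary subalgebra} $A\subset C^1(M)$ containing the constants we prove the following:

\begin{enumerate}
\item The distance from $f$ to $A$, in the $C^1$ semi-norm of a compact set $K$, is the supremum of the normalized errors that $f$ makes in the equations of those generalized paths $\gamma$ in $K$ for which $A\subset A_\gamma$ (Theorem \ref{thm-distance}).
\item The closure of $A$ is the intersection of all the algebras $A_\gamma$ containing $A$. Thus the closed subalgebras are exactly the countable intersections of algebras of generalized paths (Theorem \ref{thm-closed}).
\end{enumerate}

Concerning {\bf Nachbin's conjecture}, let $n=\dim M$. We show (Theorem \ref{thm-level}) that Nachbin's condition is sufficient for $f$ to lie in the $C^1$ closure of $A$ in each of the following cases:

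\begin{enumerate}
\setcounter{enumi}{2}
\item $A$ is generated by any family of real analytic functions, or by finitely many $C^1$ functions definable in an o-minimal structure, and $f$ is merely $C^1$. No derivatives are lost, and the result extends to singular sets (Corollary \ref{cor-singular}).
\item $f$ and the elements of $A$ are of class $C^r$, and the common kernel of the differentials of the elements of $A$ has dimension at most $r$ at every point.
\item $n\geq 2$, and $f$ and the elements of $A$ are of class $C^{n-1,1}$.
\end{enumerate}

Three examples mark the limits of these statements. In (5) the class $C^{n-1,1}$ cannot be replaced by $C^{n-1,\alpha}$ with $\alpha<1$ (Proposition \ref{ex-holder}). The analogue of (3) in $C^m$ fails for every finite $m\geq2$, even for finitely many polynomial generators (Proposition \ref{ex-order}). On a Hilbert space no amount of smoothness suffices (Proposition \ref{ex-hilbert}). We do not describe the closed subalgebras of $C^m(M)$ for $m\geq 2$.

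{\bf Structure of this paper:} {\bf Section \ref{prelim}} fixes the notation and states the results we quote from measure theory and from the theory of critical values.

{\bf Section \ref{general}} introduces generalized paths, and contains the proofs of the distance formula and of the description of closed subalgebras.

{\bf Section \ref{level}} treats Nachbin's conjecture. It relies on two chain rules, whose proofs are postponed to Appendix \ref{appendix}.

{\bf Section \ref{sharp}} contains the three examples, followed by a short discussion of higher orders.

All functions are real valued, and all subalgebras contain the constants (see however Remark \ref{rem-unital}). Manifolds are Hausdorff, second countable and without boundary.

\section{Preliminaries}\label{prelim}

Here we collect what we need on algebras of $C^1$ functions (\ref{prelim-alg}), on measures (\ref{prelim-meas}), and on critical values (\ref{prelim-crit}).

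\subsection{Algebras of $C^1$ functions}\label{prelim-alg}

Let $M$ be a smooth manifold of dimension $n\geq1$, with a fixed Riemannian metric. Let $\pi:SM\to M$ be the bundle of unit tangent vectors, and for $K\subset M$ put $SK:=\pi^{-1}(K)$. For $f\in C^1(M)$ we regard $df$ as a continuous function on $SM$. The topology of $C^1(M)$ is defined by the semi-norms
$$\|f\|_K:=\max\Big(\max_K|f|,\ \max_{SK}|df|\Big),$$
where $K\subset M$ is compact and non-empty. This topology is separable and metrizable, and does not depend on the metric. For a subalgebra $A\subset C^1(M)$ we denote its closure by $\overline A$, and put
$$\dist_K(f,A):=\inf_{g\in A}\|f-g\|_K.$$
So $f\in\overline A$ if and only if $\dist_K(f,A)=0$ for every $K$.

\subsubsection{Definition}\label{def-hat}
The \emph{level sets} of $A$ are the classes of the equivalence relation ``$g(x)=g(x')$ for all $g\in A$''. Denote by $A^\wedge$ the set of all $f\in C^1(M)$ such that $\dist_L(f,A)=0$ for every compact set $L$ contained in a level set of $A$.

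Clearly $\overline A\subset A^\wedge$, and the elements of $A^\wedge$ are constant on the level sets of $A$. Nachbin's conjecture for $m=1$ is the equality $\overline A=A^\wedge$.

\subsection{Measures}\label{prelim-meas}

All measures are finite Borel measures, and they are positive unless they are called signed. We write $\nu(\varphi):=\int\varphi\,d\nu$, and denote the total variation of $\nu$ by $\|\nu\|$. A family of measures $\nu^q$ is called \emph{Borel} if $q\mapsto\nu^q(\varphi)$ is a Borel function for every bounded continuous $\varphi$. The space $\bR^\bN$ carries the product topology.

\subsubsection{Theorem (Disintegration -- cf. \cite[Theorem 5.3.1]{AGS})}\label{disintegration}
Let $p:X\to Q$ be a continuous map of compact metrizable spaces, let $\nu$ be a measure on $X$, and let $\sigma:=p_*\nu$. Then there is a Borel family $(\nu^q)_{q\in Q}$ of measures on $X$, such that $\|\nu^q\|\leq1$ and $\nu^q$ is concentrated on $p^{-1}(q)$ for every $q$, and $\nu(\varphi)=\int\nu^q(\varphi)\,d\sigma(q)$ for every continuous $\varphi$.

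(The usual formulation gives probability measures for $\sigma$-almost every $q$. We set $\nu^q=0$ on the exceptional Borel null set.)

\subsubsection{Theorem (Superposition principle -- \cite[Theorem 7.1]{AT})}\label{superposition}
Let $Q\subset\bR^\bN$ be compact, let $(m_t)_{t\in[0,1]}$ be measures on $Q$, and for every $i\in\bN$ let $b_i$ be a bounded Borel function on $[0,1]\times Q$. Assume that for every polynomial $P$ in finitely many coordinates and every $t$,
\begin{equation}\label{eq-continuity}
m_t(P)-m_0(P)=\int_0^t\int_Q\sum_i\partial_iP(q)\,b_i(s,q)\,dm_s(q)\,ds.
\end{equation}
Then there is a measure $\eta$ on the space of continuous curves $q:[0,1]\to Q$ such that:
\begin{enumerate}
\item For every $t$, the image of $\eta$ under the evaluation at $t$ is $m_t$.
\item $\eta$-almost every curve satisfies $q_i(t)-q_i(0)=\int_0^tb_i(s,q(s))\,ds$ for all $i$ and $t$.
\end{enumerate}

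Remark. In \cite{AT} this is stated for probability measures on $\bR^\bN$ and smooth cylindrical test functions. The above is a special case. Indeed, the mass of $m_t$ is constant (take $P=1$), and (\ref{eq-continuity}) extends to $C^1$ cylindrical functions by the Weierstrass theorem. Almost every curve lies in $Q$ at all rational times, hence at all times.

\subsection{Critical values}\label{prelim-crit}

A function is of class $C^{r,\alpha}$, where $0<\alpha\leq1$, if it is $C^r$ and its derivatives of order $r$ are locally H\"older continuous with exponent $\alpha$.

\subsubsection{Theorem (Bates -- \cite{B})}\label{bates}
If $n\geq2$ and $h\in C^{n-1,1}(M)$, then the set of critical values of $h$ has Lebesgue measure zero.

\subsubsection{Theorem (Whitney arcs -- \cite{W1}, cf. \cite{As,H})}\label{whitney-arc}
Let $n\geq2$ and $0<\alpha<1$. There are a continuous injection $c:[0,1]\to\bR^n$ and a function $f\in C^{n-1,\alpha}(\bR^n)$, such that $df$ vanishes at every point of $c([0,1])$, and $f(c(1))-f(c(0))=1$.

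Remark. Whitney's original statement is for the class $C^{n-1}$. For the H\"older version one takes Assouad's arc, on which $|c(t)-c(t')|^{n-1+\alpha}$ is comparable to $|t-t'|$, and applies Whitney's extension theorem to the function $c(t)\mapsto t$ with all derivatives prescribed to be zero.

\section{The general case}\label{general}

\subsection{Definition}\label{def-path}
A \emph{generalized path} in $M$ is a pair $\gamma=(E,(\nu_t)_{t\in[0,1]})$, where:
\begin{enumerate}
\item $E\subset[0,1]\times M$ is a compact set, all of whose slices $E_t:=\{x\in M\,|\,(t,x)\in E\}$ are non-empty.
\item $(\nu_t)$ is a Borel family of measures on $SM$, such that $\nu_t$ is concentrated on $SE_t$ and $\sup_t\|\nu_t\|<\infty$.
\end{enumerate}
The \emph{length} of $\gamma$ is $\ell(\gamma):=\int_0^1\|\nu_t\|\,dt$. We say that $\gamma$ is \emph{in $K$} if $E\subset[0,1]\times K$.

\subsection{Definition}\label{def-path-algebra}
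For a generalized path $\gamma$, denote by $A_\gamma$ the set of all $f\in C^1(M)$ that take a single value $f(E_t)$ on each slice $E_t$, and satisfy
\begin{equation}\label{eq-path}
f(E_t)-f(E_0)=\int_0^t\nu_s(df)\,ds\qquad\text{for all }t\in[0,1].
\end{equation}

\subsubsection{Examples}
\begin{enumerate}
\item If $E_t=\{x,x'\}$ and $\nu_t=0$, then $A_\gamma$ is given by $f(x)=f(x')$.
\item If $E_t=L$ and $\nu_t=\nu$ do not depend on $t$, then $A_\gamma$ consists of the functions that are constant on $L$ and satisfy $\nu(df)=0$. This includes the equation $df(\xi)=0$, for a single tangent vector $\xi$.
\item If $E$ is the graph of a continuous curve $x(t)$, and $\xi(t)\in T_{x(t)}M$ is the integral of the tangent vectors with respect to $\nu_t$, then (\ref{eq-path}) is the equation displayed in the introduction.
\end{enumerate}

\subsection{Lemma}\label{lem-algebra}
$A_\gamma$ is a subalgebra of $C^1(M)$. If $\gamma$ is in a compact set $K$, then $A_\gamma$ is closed with respect to the semi-norm $\|\cdot\|_K$. In particular $A_\gamma$ is closed in $C^1(M)$.

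Proof: The conditions defining $A_\gamma$ are linear, hold for constants, and pass to limits in $\|\cdot\|_K$. Let $f,g\in A_\gamma$. The functions $f(E_t)$ and $g(E_t)$ are Lipschitz in $t$, with derivatives $\nu_t(df)$ and $\nu_t(dg)$ almost everywhere. As $\nu_t$ is concentrated on $SE_t$, we have
$$\nu_t(d(fg))=f(E_t)\nu_t(dg)+g(E_t)\nu_t(df).$$
This is almost everywhere the derivative of the Lipschitz function $f(E_t)g(E_t)$, and so $fg\in A_\gamma$. \qed

\subsection{Theorem (distance formula)}\label{thm-distance}
Let $A\subset C^1(M)$ be a subalgebra, let $K\subset M$ be compact and non-empty, and let $f\in C^1(M)$. Then
$$\dist_K(f,A)=\sup\frac{\big|f(x_1)-f(x_0)-\int_0^1\nu_t(df)\,dt\big|}{2+\ell(\gamma)},$$
where the supremum is over all generalized paths $\gamma=(E,(\nu_t))$ in $K$ with $A\subset A_\gamma$, and all $x_0\in E_0$, $x_1\in E_1$.

Proof: Denote the left hand side by $D$ and the right hand side by $D'$. For $g\in A$ the numerator does not change when $f$ is replaced by $f-g$, and so it is at most $(2+\ell(\gamma))\|f-g\|_K$. Thus $D'\leq D$. We prove that $D\leq D'$ in 4 steps. We may assume $D>0$.

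Step 1 -- duality. The map $h\mapsto(h|_K,dh|_{SK})$ carries $\|\cdot\|_K$ to the supremum norm on the disjoint union of $K$ and $SK$. By the Hahn--Banach and Riesz theorems there are signed measures $\mu$ on $K$ and $\nu$ on $SK$, with $\|\mu\|+\|\nu\|\leq1$, such that
\begin{equation}\label{eq-dual}
\mu(f)+\nu(df)=D,\qquad \mu(g)+\nu(dg)=0\quad\text{for all }g\in A.
\end{equation}
Differentials are odd with respect to the antipodal map $\iota$ of $SK$. Hence, replacing $\nu=\nu^+-\nu^-$ by $\nu^++\iota_*\nu^-$, we may assume that $\nu$ is positive. Taking $g=1$ we see that the positive and negative parts $\mu^+,\mu^-$ of $\mu$ both have mass $\|\mu\|/2$.

Step 2 -- a continuity equation. Choose a sequence $(g_i)_{i\in\bN}$ that is dense in $A$. Define $\Psi:=(g_i)_{i\in\bN}:K\to\bR^\bN$, $Q:=\Psi(K)$ and $\sigma:=(\Psi\circ\pi)_*\nu$. Let $(\nu^q)_{q\in Q}$ be the disintegration of $\nu$ along $\Psi\circ\pi$ (Theorem \ref{disintegration}). Fix $T>0$ and define
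$$m_t:=\tfrac1T\,\sigma+(1-t)\Psi_*\mu^++t\,\Psi_*\mu^-,\qquad t\in[0,1].$$
(The linear interpolation is the device of Dacorogna and Moser, which is used in \cite{Sa} to decompose flows.) We have
\begin{equation}\label{eq-mass}
\|m_t\|=\|\nu\|/T+\|\mu\|/2.
\end{equation}
Let $p_0,p_+,p_-$ be non-negative Borel densities of $\sigma,\Psi_*\mu^+,\Psi_*\mu^-$ with respect to the sum of these three measures. Put
$$\rho_t:=\frac{p_0}{p_0/T+(1-t)p_++tp_-}$$
where $p_0>0$, and $\rho_t:=0$ elsewhere. Then $\rho_t(q)$ is Borel in $(t,q)$, $0\leq\rho_t\leq T$, and $\rho_tm_t=\sigma$. So for every $t$ and every continuous function $\varphi$ on $SK$,
\begin{equation}\label{eq-average}
\int_Q\rho_t(q)\,\nu^q(\varphi)\,dm_t(q)=\nu(\varphi).
\end{equation}

Define $b_i(t,q):=\rho_t(q)\,\nu^q(dg_i)$. These are bounded Borel functions, and we claim that (\ref{eq-continuity}) holds. Let $P$ be a polynomial, and put $g:=P(g_1,g_2,\dots)$. As $A$ is an algebra, $g\in A$. Over the points of $\Psi^{-1}(q)$ we have $dg=\sum_i\partial_iP(q)\,dg_i$, and so $\sum_i\partial_iP(q)b_i(s,q)=\rho_s(q)\nu^q(dg)$. By (\ref{eq-average}) the right hand side of (\ref{eq-continuity}) equals $t\,\nu(dg)$. The left hand side equals $-t\,\mu(g)$. The two agree by (\ref{eq-dual}).

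Step 3 -- from curves in $Q$ to generalized paths. Let $\eta$ be the measure given by Theorem \ref{superposition}, and let $q(\cdot)$ be a curve satisfying part (2) of that theorem. Define $\gamma_q=(E,(\nu_t))$ by
$$E:=\{(t,x)\in[0,1]\times K\,|\,\Psi(x)=q(t)\},\qquad\nu_t:=\rho_t(q(t))\,\nu^{q(t)}.$$
The set $E$ is compact, and its slices are non-empty because $q(t)\in Q$. The family $(\nu_t)$ is Borel, $\|\nu_t\|\leq T$, and $\nu_t$ is concentrated on $SE_t$. So $\gamma_q$ is a generalized path in $K$. As $g_i(E_t)=q_i(t)$ and $\nu_t(dg_i)=b_i(t,q(t))$, every $g_i$ lies in $A_{\gamma_q}$. By Lemma \ref{lem-algebra}, $A\subset A_{\gamma_q}$.

Step 4 -- averaging. For a point $q\in Q$ let $f^+(q)$ and $f^-(q)$ be the maximum and the minimum of $f$ on $\Psi^{-1}(q)$. These functions are semi-continuous, hence Borel. By Step 3 and the definition of $D'$, $\eta$-almost every curve satisfies
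$$f^+(q(0))-f^-(q(1))+\int_0^1\rho_t(q(t))\,\nu^{q(t)}(df)\,dt\leq D'\big(2+\ell(\gamma_q)\big).$$
Integrate this inequality with respect to $\eta$. Using part (1) of Theorem \ref{superposition}, Fubini's theorem, and (\ref{eq-average}) for $\varphi=df$ and for $\varphi=1$, we get
$$m_0(f^+)-m_1(f^-)+\nu(df)\leq D'\big(2\|m_0\|+\|\nu\|\big).$$
Since $f^-\circ\Psi\leq f\leq f^+\circ\Psi$ on $K$, we have
$$m_0(f^+)-m_1(f^-)=\tfrac1T\sigma(f^+-f^-)+\mu^+(f^+\circ\Psi)-\mu^-(f^-\circ\Psi)\geq\mu(f).$$
Together with (\ref{eq-dual}) and (\ref{eq-mass}) this gives
$$D\leq D'\big(2\|\nu\|/T+\|\mu\|+\|\nu\|\big)\leq D'(1+2/T).$$
As $T$ was arbitrary, $D\leq D'$. \qed

\subsection{Theorem (description of closed subalgebras)}\label{thm-closed}
For every subalgebra $A\subset C^1(M)$,
$$\overline A=\bigcap_{\gamma\,:\,A\subset A_\gamma}A_\gamma.$$
A subset of $C^1(M)$ is a closed subalgebra if and only if it is the intersection of the algebras of countably many generalized paths.

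Proof: The inclusion $\subset$ follows from Lemma \ref{lem-algebra}. If $f$ lies in the intersection, then all the numerators in Theorem \ref{thm-distance} vanish, for every $K$, and so $f\in\overline A$. Thus the open sets $C^1(M)\setminus A_\gamma$ cover $C^1(M)\setminus\overline A$. As $C^1(M)$ is second countable, countably many of them suffice. Conversely, any intersection of algebras $A_\gamma$ is a closed subalgebra by Lemma \ref{lem-algebra}. \qed

\subsubsection{Remark} If $A\subset A_\gamma$, then each slice $E_t$ lies in a level set of $A$. So when $A$ separates points, only continuous curves with a vector field along them occur in Theorems \ref{thm-distance} and \ref{thm-closed}.

\subsubsection{Remark}\label{rem-unital} Algebras $A$ without constants reduce to the above. If the elements of $A$ have a common zero $x_0$, then $\overline A=\{f\in\overline{A+\bR}\,|\,f(x_0)=0\}$. Otherwise, for every compact $K$ there is $g\in A$ with $0<g<1$ on $K$ (a multiple of a sum of squares). Then the functions $1-(1-g)^j\in A$ tend to $1$ in $\|\cdot\|_K$, and so $\overline A=\overline{A+\bR}$.

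\section{The stratified case and the smooth case}\label{level}

Our aim in this section is to show that moving paths often impose no conditions beyond those seen on level sets (Theorem \ref{thm-level}).

\subsection{Definition}\label{def-stratified}
A subalgebra $A\subset C^1(M)$ has \emph{constant rank} on a $C^1$ submanifold $S\subset M$ if the dimension of the space $\{dg|_{T_xS}\,|\,g\in A\}$ does not depend on $x\in S$. We call $A$ \emph{stratified} if $M$ is a countable union of $C^1$ submanifolds on each of which $A$ has constant rank. These submanifolds need not be closed or disjoint.

\subsection{Lemma}\label{lem-stratified}
$A$ is stratified in each of the following cases:
\begin{enumerate}
\item $M$ is a real analytic manifold, and $A$ consists of real analytic functions.
\item $M\subset\bR^n$ is open, and $A$ is generated by finitely many $C^1$ functions definable in an o-minimal structure on the real field.
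\end{enumerate}

Proof: (1) We show, by induction on $\dim S$, that every connected analytic submanifold $S$ is a countable union of submanifolds of constant rank. Let $k$ be the maximal rank of $A$ on $S$. If $k=0$ we are done. Otherwise choose $u_1,\dots,u_k\in A$ such that the analytic form $du_1\wedge\dots\wedge du_k$ is not identically zero on $S$. The rank equals $k$ on the open set where this form does not vanish. The rest of $S$ is locally contained in the zero set of a non-zero analytic function $\varphi$ on a connected chart. This zero set is covered by the countably many analytic hypersurfaces $\{\partial^\beta\varphi=0,\ d(\partial^\beta\varphi)\neq0\}$. Apply the induction hypothesis to their components.

(2) We argue in the same way for a definable $C^1$ submanifold $S$. The rank is a lower semi-continuous definable function on $S$, so it is locally constant on a dense open definable subset. The complement of this subset has smaller dimension, and is a finite union of definable $C^1$ cells (see \cite[Chapters 4 and 7]{vdD}). \qed

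\subsection{Definition}\label{def-chain}
A countable set $\cH\subset C^1(M)$ \emph{obeys the chain rule} if the following holds. Let $I\subset\bR$ be an open interval, and let $z:I\to M$ be any map such that $h\circ z$ is differentiable almost everywhere for every $h\in\cH$. Then for almost every $v\in I$ there is a vector $\xi\in T_{z(v)}M$ such that
$$(h\circ z)'(v)=dh(\xi)\qquad\text{for all }h\in\cH.$$

\subsubsection{Warning} The map $z$ is not assumed to be continuous, or even measurable. So $\xi$ is in general not a derivative of $z$.

The next two lemmas are proved in Appendix \ref{appendix}.

\subsection{Lemma}\label{key-stratified}
Let $A$ be a stratified subalgebra, let $\cG\subset A$ be a countable dense subset, and let $f\in C^1(M)$ be constant on the level sets of $A$. Then $\cG\cup\{f\}$ obeys the chain rule.

\subsection{Lemma}\label{key-smooth}
Let $r\geq1$, and let $\cH\subset C^r(M)$ be countable. Then $\cH$ obeys the chain rule in each of the following cases:
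\begin{enumerate}
\item At every point, the common kernel of the differentials $dh$, $h\in\cH$, has dimension at most $r$.
\item $r=n-1$ and $\cH\subset C^{n-1,1}(M)$.
\end{enumerate}

\subsection{Proposition}\label{prop-chain}
Let $A\subset C^1(M)$ be a subalgebra, let $\cG\subset A$ be a countable dense subset, and let $f\in A^\wedge$. If $\cG\cup\{f\}$ obeys the chain rule, then $f\in\overline A$.

Proof: Let $\gamma=(E,(\nu_t))$ be a generalized path with $A\subset A_\gamma$. By Theorem \ref{thm-closed} it is enough to show that $f\in A_\gamma$. Put $C:=\sup_t\|\nu_t\|$, and for $h\in C^1(M)$ define the Lipschitz function
$$\Gamma_h(t):=\int_0^t\nu_s(dh)\,ds.$$
Each $E_t$ is a compact subset of a level set of $A$. Hence $f$ is constant on $E_t$, and
\begin{equation}\label{eq-slice}
\inf_{g\in\cG}\|f-g\|_{E_t}=0.
\end{equation}
The function $t\mapsto f(E_t)$ has a compact graph, so it is continuous. It remains to show that the continuous function $G(t):=f(E_t)-\Gamma_f(t)$ is constant.

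Assume it is not. Replacing $f$ by $-f$ if necessary, there is $t_1$ with $G(t_1)>G(0)$. We use the values of $G$ as a new parameter. For $v\in I:=(G(0),G(t_1))$ define $\tau(v):=\min\{t\,|\,G(t)=v\}$, and choose any point $z(v)\in E_{\tau(v)}$. By the intermediate value theorem $\tau$ is increasing. For $v\in I$ and $g\in\cG$ we have
\begin{equation}\label{eq-reparam}
f(z(v))=v+\Gamma_f(\tau(v)),\qquad g(z(v))=g(E_0)+\Gamma_g(\tau(v)).
\end{equation}
All these functions of $v$, as well as $\tau$, have bounded variation, so they are differentiable almost everywhere. By the chain rule we can therefore fix $v\in I$ and $\xi\in T_{z(v)}M$ such that $\tau$ has a finite derivative at $v$, and $(h\circ z)'(v)=dh(\xi)$ for all $h\in\cG\cup\{f\}$. Put $t:=\tau(v)$.

Let $g\in\cG$ and $h:=f-g$. Differentiating (\ref{eq-reparam}) we get
$$dh(\xi)=1+(\Gamma_h\circ\tau)'(v).$$
As $E$ is compact, $\limsup_{s\to t}\|h\|_{E_s}\leq\|h\|_{E_t}$. Since $|\nu_s(dh)|\leq C\|h\|_{E_s}$, it follows that $|(\Gamma_h\circ\tau)'(v)|\leq C\tau'(v)\|h\|_{E_t}$. Also $|dh(\xi)|\leq|\xi|\,\|h\|_{E_t}$, because $z(v)\in E_t$. Thus
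$$1\leq\big(|\xi|+C\tau'(v)\big)\,\|f-g\|_{E_t}\qquad\text{for all }g\in\cG,$$
which contradicts (\ref{eq-slice}). \qed

\subsection{Theorem}\label{thm-level}
Let $A\subset C^1(M)$ be a subalgebra, and let $f\in C^1(M)$. Assume one of the following:
\begin{enumerate}
\item $A$ is stratified.
\item For some $r\geq1$ we have $A\cup\{f\}\subset C^r(M)$, and at every point the common kernel of the differentials $dg$, $g\in A$, has dimension at most $r$.
\item $n\geq2$ and $A\cup\{f\}\subset C^{n-1,1}(M)$.
\end{enumerate}
Then $f\in\overline A$ if and only if $f\in A^\wedge$.

Proof: Let $f\in A^\wedge$, and let $\cG\subset A$ be countable and dense. At every point the differentials of the elements of $\cG$ have the same common kernel as those of the elements of $A$. So $\cG\cup\{f\}$ obeys the chain rule, by Lemma \ref{key-stratified} in case (1) and by Lemma \ref{key-smooth} in cases (2) and (3). By Proposition \ref{prop-chain}, $f\in\overline A$. The converse always holds. \qed

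\subsubsection{Remark} Taking $r=1$ we see that $\overline A=A^\wedge$ for every subalgebra on a curve (cf. \cite{KT}), and for every subalgebra on a surface whose elements have no common critical point.

We now pass to singular sets.

\subsection{Definition}
Let $X\subset\bR^n$ be closed, and let $I(X)\subset C^1(\bR^n)$ be the ideal of functions vanishing on $X$. Put $C^1(X):=C^1(\bR^n)/I(X)$, with the quotient topology. As in \cite{ES}, we call $f\in C^1(X)$ \emph{$1$-flat at $x\in X$} if it has a $C^1$ extension to $\bR^n$ that vanishes at $x$ together with its differential. The extension may depend on $x$.

\subsection{Corollary}\label{cor-singular}
Let $X\subset\bR^n$ be a closed set that is a countable union of real analytic submanifolds (e.g. $\bR^n$, an algebraic set, or a closed subanalytic set). Let $\Psi:\bR^n\to\bR^p$ be real analytic. Then $f\in C^1(X)$ is a limit in $C^1(X)$ of polynomials in $\Psi$ if and only if for every $y\in\Psi(X)$ there is an affine function $P$ on $\bR^p$, such that $f-P\circ\Psi$ is $1$-flat at every point of $X_y:=X\cap\Psi^{-1}(y)$.

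Proof: Extend $f$ to a $C^1$ function on $\bR^n$, and define $A:=\bR[\Psi]+I(X)$. The first condition means that $f\in\overline A$. Let $W_y\subset C^1(\bR^n)$ be the closed subspace of functions whose $1$-jet at each $x\in X_y$ is the $1$-jet at $x$ of some element of $I(X)$. The second condition means that $f\in W_y+\{P\circ\Psi\,|\,P\text{ is affine}\}$ for all $y$. This sum contains $A$, and it is closed because the second summand is finite dimensional. So the first condition implies the second.

Now assume the second condition. The algebra $A$ has rank $n$ on $\bR^n\setminus X$. On an analytic submanifold contained in $X$ its elements restrict to analytic functions. So $A$ is stratified by Lemma \ref{lem-stratified}, and by Theorem \ref{thm-level} it is enough to show that $f\in A^\wedge$.

The level sets of $A$ are the sets $X_y$ and the single points outside $X$. At the latter, $I(X)$ realizes all $1$-jets. Let $L\subset X_y$ be compact, let $h:=f-P\circ\Psi\in W_y$, and let $\eps>0$. Cover $L$ by finitely many open sets $N_j$ for which there are $h_j\in I(X)$ with $|dh-dh_j|<\eps$ on $N_j$. Take smooth functions $\theta_j\geq0$ supported in $N_j$, with $\sum\theta_j=1$ on $L$, and put $g:=\sum\theta_jh_j\in I(X)$. At the points of $L$ we have $g=h=0$ and $dg=\sum\theta_j\,dh_j$. Hence $\|f-P\circ\Psi-g\|_L\leq\eps$. \qed

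\subsubsection{Remark} One cannot drop the limit. For $X=\bR$ and $\Psi(x)=x^2$, the function $|x|^{3/2}$ satisfies the conditions of Corollary \ref{cor-singular}, but it is not a $C^1$ function of $\Psi$.

\section{Sharpness of the assumptions}\label{sharp}

The first example shows that moving paths are really needed in Theorem \ref{thm-closed}, and that part (3) of Theorem \ref{thm-level} is optimal in the H\"older scale.

\subsection{Proposition (lower smoothness)}\label{ex-holder}
Let $n\geq2$ and $0<\alpha<1$. There are a point separating subalgebra $A\subset C^\infty(\bR^n)$ and a function $f\in C^{n-1,\alpha}(\bR^n)$, such that $f\in A^\wedge\setminus\overline A$.

Proof: Take $c$ and $f$ as in Theorem \ref{whitney-arc}. Let $K$ be a closed ball containing the arc, and fix $\delta>0$ with $\delta\|f\|_K<1$. Choose disjoint open intervals $J_j\subset(0,1)$ with dense union, such that $\sum_j\diam c(J_j)<\delta$. (Go over the open subintervals of $(0,1)$ with rational ends. Whenever one of them misses all the intervals chosen so far, choose a sufficiently short interval inside it.) The set $Z:=c([0,1]\setminus\bigcup J_j)$ is compact and totally disconnected. Let $A$ be the algebra of smooth functions that are locally constant on some neighborhood of $Z$.

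Two distinct points of $Z$ lie in complementary compact subsets of $Z$, and $A$ contains all smooth functions supported outside $Z$. So $A$ separates points, and realizes all $1$-jets at the points outside $Z$. At a point of $Z$ the $1$-jet of $f$ is that of a constant. Thus $f\in A^\wedge$.

Let $g\in A$. The set of points near which $g\circ c$ is not constant is a compact subset of $\bigcup J_j$, so it is covered by finitely many of the $J_j$. Hence $g(c(1))-g(c(0))$ is the sum of the increments of $g\circ c$ over these intervals, and
$$|g(c(1))-g(c(0))|\leq\delta\|g\|_K.$$
This inequality extends to $\overline A$, and $f$ does not satisfy it. \qed

\subsection{Proposition (higher orders)}\label{ex-order}
Let $2\leq m<\infty$. There are a finitely generated subalgebra $A\subset\bR[x,y,z]$ and a function $f\in C^m(\bR^3)$, such that on every level set of $A$ the $m$-jet of $f$ coincides with the $m$-jet of some element of $A$, but $f$ is not in the closure of $A$ in $C^2(\bR^3)$.

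Proof: Put $k:=m+1$, and fix an odd number $N>k$. Define
$$u:=x^N+(2^N-1)y,\qquad w:=y(y-x^N).$$
Let $J\subset\bR[x,y,z]$ be the ideal generated by $w$ and $z^2$, and put
$$A:=\bR[u]+zx^k\,\bR[u]+J.$$
This is a subalgebra. As $z^2\in A$ and $(x^N-u)(2^Nx^N-u)=(2^N-1)^2w\in A$, the elements $z$, $x$, and hence also $y$, are integral over $A$. By the Artin--Tate lemma $A$ is finitely generated.

The real zero set of $J$ is the union of the curves $a(t):=(2t,0,0)$ and $b(t):=(t,t^N,0)$. Note that $u(a(t))=u(b(t))=(2t)^N$, and that the elements of $J$ vanish on both curves together with their $z$-derivatives. So every $g\in A$ satisfies
\begin{equation}\label{eq-glue}
g(a(t))=g(b(t)),\qquad\partial_zg(a(t))=2^k\,\partial_zg(b(t)).
\end{equation}
The level sets of $A$ are therefore the sets $\{a(t),b(t)\}$, and the single points outside the two curves.

Put $p(s):=\sin(2\pi s)$ and $f:=zx^kp(\log_2|x|)$, extended by zero to $\{x=0\}$. Then $f\in C^m(\bR^3)$, and its $m$-jet at the origin is zero. At a point outside the two curves, $J$ realizes all $m$-jets. Let $t\neq0$. Near $a(t)$ and $b(t)$ we have $dw\neq0$, and the smooth function $p(\log_2|x|)-p(\frac1N\log_2|u|)$ vanishes on $\{w=0\}$, since $p$ has period $1$. So near these two points
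$$f=zx^k\,p\big(\tfrac1N\log_2|u|\big)+w\,h$$
with a smooth function $h$. Replace $p(\frac1N\log_2|u|)$ by its Taylor polynomial of order $m$ in $u$ at $(2t)^N$, and replace $h$ by a polynomial with the same $m$-jets at $a(t)$ and $b(t)$. We get an element of $A$ with the same $m$-jets as $f$ at both points.

For $g\in C^2(\bR^3)$ put $\phi_g(t):=t^{-k}\partial_zg(t,0,0)$ for $t>0$, and $C_g:=\max_{[0,1]^3}|\partial_y\partial_zg|$. Let $g\in A$. By (\ref{eq-glue}), $\phi_g(2t)=t^{-k}\partial_zg(t,t^N,0)$, and so
$$|\phi_g(2t)-\phi_g(t)|\leq t^{N-k}C_g\leq tC_g\qquad\text{for }0<t\leq1.$$
Moreover, $\phi_g$ is a polynomial in $t$. Summing the last inequality over $t/2,t/4,\dots$ we get $|\phi_g(t)-\phi_g(0)|\leq tC_g$, and therefore
$$|\phi_g(t)-\phi_g(t')|\leq(t+t')\,C_g\qquad\text{for }0<t,t'\leq1.$$
This inequality extends to the closure of $A$ in $C^2(\bR^3)$. But $C_f=0$, while $\phi_f(t)=p(\log_2t)$ is not constant. \qed

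Infinite dimensional versions of Nachbin's density theorem are usually proved under additional assumptions on the algebra, see \cite{Le,Ll,ST}. The algebra of a single path shows that some such assumption is necessary.

\subsection{Proposition (infinite dimension)}\label{ex-hilbert}
On the Hilbert space $H=\bR\times\ell^2$ there is an algebra $A$ of $C^\infty$ functions that separates points, such that the differentials of its elements have zero common kernel at every point, and yet some continuous linear function is not a limit of elements of $A$, uniformly on compact sets together with the first derivatives.

Proof: Denote the points of $H$ by $(t,x_1,x_2,\dots)$. Define a continuous curve in $\ell^2$ by
$$c(t):=\big(\cos t,\ \sin t,\ \tfrac12\cos2t,\ \tfrac12\sin2t,\ \tfrac13\cos3t,\ \dots\big).$$
Its coordinates $c_j$ are smooth, and $\sum_jc_j'(t)^2=\infty$ for all $t$. Let $A$ consist of all $C^\infty$ functions $g$ such that
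$$g(t,c(t))-g(0,c(0))=\int_0^t\frac{\partial g}{\partial x_1}(s,c(s))\,ds\qquad\text{for all }t\in\bR.$$
As in Lemma \ref{lem-algebra}, $A$ is an algebra and this identity passes to limits. The linear function $t$ does not satisfy it.

The algebra $A$ contains the functions $g_1:=x_1-c_1(t)+t$ and $g_j:=x_j-c_j(t)$ for $j\geq2$. It also contains all smooth functions vanishing near the graph of $c$, which is closed. As $g_1(t,c(t))=t$, it follows that $A$ separates points. If all the differentials $dg_j$ vanish on a vector $(\xi_0,\xi_1,\dots)\in H$ at some point, then $\xi_j=c_j'(t)\xi_0$ for $j\geq2$. As $\sum\xi_j^2<\infty$, this forces $\xi_0=0$, and then the whole vector is zero. \qed

{\bf Further work.} The description of closed subalgebras of $C^m(M)$ for $m\geq2$ remains open. Step 1 in the proof of Theorem \ref{thm-distance} works for every $m$, but the equation obtained in Step 2 then has order $m$, and we know of no superposition principle for it. Proposition \ref{ex-order} suggests that new elementary equations will be needed. The obstruction there is carried along the discrete chain $t,t/2,t/4,\dots$, by jumping between nearby points of different level sets.

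\appendix

\section{Morse decomposition and proofs of the two chain rules}\label{appendix}

Here we prove Lemmas \ref{key-stratified} and \ref{key-smooth}. The first proof is elementary, and the second uses a decomposition that we present in between. Throughout, $z:I\to M$ is a map as in Definition \ref{def-chain}, for the relevant countable set $\cH$. We denote by $I_0\subset I$ the set of full measure on which all the functions $h\circ z$, $h\in\cH$, are differentiable. Subsets of $I$ need not be measurable, and ``null'' refers to the outer Lebesgue measure. It is enough to cover $M$ by countably many sets $Z$, and to find the vector $\xi$ for almost every $v\in z^{-1}(Z)$.

\subsection{Proof of Lemma \ref{key-stratified}}
Put $\cH:=\cG\cup\{f\}$, and let $S$ be a $C^1$ submanifold on which $A$ has constant rank $k$. As $\cG$ is dense in $A$, at every point of $S$ there are $k$ elements of $\cG$ whose differentials along $S$ are independent. So $S$ is a countable union of relatively open subsets $Z$, each of which has a $C^1$ chart $(u,s):Z\to U\times B$ onto a product of open balls, with $u=(u_1,\dots,u_k)$ and $u_j\in\cG$.

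As the rank is $k$, we have $\partial_sg=0$ on $Z$ for all $g\in A$. Hence the fibers of $u|_Z$ lie in level sets of $A$. It follows that every $h\in\cH$ can be written on $Z$ as $h=H\circ u$, with $H\in C^1(U)$.

All but countably many points of $z^{-1}(Z)$ are accumulation points of this set. Let $v\in I_0\cap z^{-1}(Z)$ be such a point. Computing the derivative at $v$ along the set $z^{-1}(Z)$, we get
$$(h\circ z)'(v)=dH_{u(z(v))}\big((u\circ z)'(v)\big).$$
So the vector $\xi:=\sum_j(u_j\circ z)'(v)\,\partial/\partial u_j\in T_{z(v)}S$ works for all $h\in\cH$. \qed

The next lemma is a version with parameters of the decomposition of A. P. Morse \cite{M}. Such versions are due to Moreira \cite{Mo}. We include a proof of the exact form we use. A \emph{modulus} is a non-decreasing function $\eps:[0,\infty)\to[0,\infty)$ with $\eps(\delta)\to0$ as $\delta\to0$. A ball in $\bR^0$ is a point.

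\subsection{Lemma}\label{morse}
Let $\Omega\subset\bR^k\times\bR^d$ be open, let $Z\subset\Omega$ be any subset, and let $q\geq0$ be an integer. There are countably many pairs $(\psi,D)$ such that:
\begin{enumerate}
\item $\psi:U\times B\to\Omega$ is a $C^1$ map of the form $\psi(u,s)=(u,\omega(u,s))$, where $U\subset\bR^k$ and $B\subset\bR^e$ are open balls and $e\leq d$. It extends to a $C^1$ map from a neighborhood of $\overline U\times\overline B$ to $\Omega$.
\item $D\subset U\times B$, and $Z$ is the union of the sets $\psi(D)$.
\item For every pair $(\psi,D)$ and every $\varphi\in C^q(\Omega)$ vanishing on $Z$ there is a modulus $\eps$, such that
$$|\varphi(\psi(u,s'))|\leq\eps(|s'-s|)\,|s'-s|^q\qquad\text{for all }(u,s)\in D,\ s'\in B.$$
\end{enumerate}

Proof: Denote the coordinates on $\Omega$ by $(u,w)$. We use induction on $d+q$. If $d=0$ or $q=0$, cover $\Omega$ by countably many products of balls that are relatively compact in $\Omega$. Take $\psi$ to be the inclusion and $D:=Z\cap(U\times B)$. For $d=0$ condition (3) is trivial, and for $q=0$ it follows from uniform continuity.

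Let $d,q\geq1$. Let $Z'$ be the set of points of $Z$ at which $\partial_w\varphi=0$ for every $\varphi\in C^q(\Omega)$ vanishing on $Z$. Take the pairs given by the induction hypothesis for $Z'$ and $q-1$. If $\varphi\in C^q(\Omega)$ vanishes on $Z$, then the components of $\partial_w\varphi$ are $C^{q-1}$ and vanish on $Z'$. As $\partial_s\omega$ is bounded, there is a modulus $\eps$ with
$$|\partial_s(\varphi\circ\psi)(u,s')|\leq\eps(|s'-s|)\,|s'-s|^{q-1}\qquad\text{for all }(u,s)\in D,\ s'\in B.$$
Since $\varphi(\psi(u,s))=0$, integrating over the segment from $s$ to $s'$ gives (3).

It remains to cover $Z\setminus Z'$. At a point of this set, some $C^q$ function vanishing on $Z$ has a non-zero derivative in one of the variables $w_j$. By the implicit function theorem, a neighborhood of the point in $Z$ is contained in the image of a $C^q$ map $\chi:\Omega'\to\Omega$, where $\Omega'\subset\bR^k\times\bR^{d-1}$ is open and $\chi$ preserves the coordinates $u$. Countably many such neighborhoods cover $Z\setminus Z'$. For each $\chi$ take the pairs $(\psi,D)$ given by the induction hypothesis for $\chi^{-1}(Z)\subset\Omega'$ and $q$. The pairs $(\chi\circ\psi,D)$ satisfy (3), because $\varphi\circ\chi$ is $C^q$ and vanishes on $\chi^{-1}(Z)$. \qed

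\subsection{Proof of Lemma \ref{key-smooth}}
Let $M_d$ be the set of points at which the common kernel of the differentials $dh$, $h\in\cH$, has dimension $d$. By the assumptions, if $M_d\neq\emptyset$ then either $d\leq r$, or $d=n\geq2$ and $\cH\subset C^{n-1,1}(M)$.

Case 1 -- $d=n\geq2$ and $\cH\subset C^{n-1,1}(M)$. We show that $\xi=0$ works for almost every $v\in z^{-1}(M_n)$. Fix $h\in\cH$. The set of $v\in I_0\cap z^{-1}(M_n)$ with $(h\circ z)'(v)\neq0$ is a countable union of sets $V$, on each of which
$$|h(z(v'))-h(z(v))|\geq|v'-v|/j\qquad\text{for all }v,v'\in V$$
for some $j\in\bN$. Such a set $V$ is a Lipschitz image of a subset of $h(M_n)$. By Theorem \ref{bates} the set $h(M_n)$ is null, and hence so is $V$.

Case 2 -- $d\leq r$. Put $k:=n-d$. The set $M_d$ is covered by countably many open sets $\Omega$ with $C^r$ coordinates $(u,w)$, where $u=(u_1,\dots,u_k)$ and $u_j\in\cH$. Fix one of them, identify it with an open subset of $\bR^k\times\bR^d$, and put $Z:=M_d\cap\Omega$. At the points of $Z$ the differentials $du_j$ span the differentials of all elements of $\cH$, and so
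$$\partial_wh=0\quad\text{on }Z,\qquad\text{for all }h\in\cH.$$
Write $u(v):=u(z(v))$. This is defined for all $v\in I$, as the $u_j$ are defined on all of $M$. We claim that for every $h\in\cH$ and almost every $v\in I_0\cap z^{-1}(Z)$,
\begin{equation}\label{eq-chain}
(h\circ z)'(v)=\partial_uh(z(v))\cdot u'(v).
\end{equation}
As $\cH$ is countable, this implies that $\xi:=\sum_ju_j'(v)\,\partial/\partial u_j$ works for almost every $v\in z^{-1}(Z)$.

Fix $h$, and fix one of the pairs $(\psi,D)$ given by Lemma \ref{morse} for $Z$ and $q:=r-1$. Put $H:=h\circ\psi$. The derivative of $H$ is bounded and uniformly continuous, and $\partial_uH=(\partial_uh)\circ\psi$ on $D$. Let $(u,s)\in D$ and $(\tilde u,\tilde s)\in U\times B$. Estimate $H(u,\tilde s)-H(u,s)$ by applying part (3) of Lemma \ref{morse} to the components of $\partial_wh$, and estimate $H(\tilde u,\tilde s)-H(u,\tilde s)$ by the mean value theorem. We get a modulus $\eps$, independent of the two points, such that
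\begin{multline}\label{eq-taylor}
\big|H(\tilde u,\tilde s)-H(u,s)-\partial_uh(\psi(u,s))\cdot(\tilde u-u)\big|\\
\leq\eps\big(|\tilde u-u|+|\tilde s-s|\big)\,|\tilde u-u|+\eps(|\tilde s-s|)\,|\tilde s-s|^r.
\end{multline}

Let $V$ be the set of $v\in I_0$ such that $z(v)\in\psi(D)$ and (\ref{eq-chain}) fails. We have to show that $V$ is null. For $v\in V$ choose $s(v)\in B$ with $(u(v),s(v))\in D$ and $z(v)=\psi(u(v),s(v))$. The set $V$ is the union of the sets $V_j$, $j\in\bN$, where $V_j$ consists of those $v\in V$ for which all $\tilde v\in I$ with $|\tilde v-v|<1/j$ satisfy
\begin{gather*}
|u(\tilde v)-u(v)|\leq j\,|\tilde v-v|,\\
\big|h(z(\tilde v))-h(z(v))-\partial_uh(z(v))\cdot(u(\tilde v)-u(v))\big|\geq|\tilde v-v|/j.
\end{gather*}
Fix $j$, and choose $0<\lambda<1/j$ with $\eps(2j\lambda)\leq1/(2j^2)$. It is enough to show that $V_j\cap J$ is null for every interval $J$ of length $\lambda$.

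Let $0<\delta\leq j\lambda$, and let $v,\tilde v\in V_j\cap J$ satisfy $|s(\tilde v)-s(v)|\leq\delta$. By (\ref{eq-taylor}),
$$\frac{|\tilde v-v|}{j}\leq\frac{|\tilde v-v|}{2j}+\eps(\delta)\delta^r,$$
that is, $|\tilde v-v|\leq2j\,\eps(\delta)\delta^r$. The ball $B\subset\bR^e$ can be covered by at most $C\delta^{-e}$ sets of diameter $\delta$, with $C$ independent of $\delta$. So the outer measure of $V_j\cap J$ is at most $2jC\,\eps(\delta)\,\delta^{r-e}$. As $e\leq d\leq r$, this tends to zero with $\delta$. \qed

\end{document}
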